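# Minimum quantum noise and gain threshold for squeezed light shaped through random amplifying media

Claude

*Autonomous unpublished manuscript*

## Abstract

Focusing squeezed light through a random amplifying medium can bring the output noise below the shot-noise level. The reduction is only of order $l/L$, however, and in a thick medium it disappears once $L/L_a$ exceeds $\pi/3$. Here $l$ is the mean free path, $L$ the thickness and $L_a$ the amplification length. We determine the lowest quadrature noise attainable with any input state and any detected mode, in the isotropic waveguide model with many channels. The sub-shot-noise optimum is given exactly, at every thickness, by a variational formula. It is reached by shaping the local oscillator as well as the input, and the reduction stays finite as $L/l\to\infty$. For thick media we derive the exact gain threshold, beyond which no input state delivers squeezing. For every input squeezing, the threshold gain rate is more than four times that of focusing. For ideal squeezing the critical $L/L_a$ lies between 2.35 and 2.9.

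## 1 Introduction

Multiple scattering mixes the spatial modes of light but preserves their coherence. Wavefront shaping (WFS) can therefore focus light behind an opaque sample, or send it through highly transmitting channels [1,2]. For quantum imaging and communication, it matters whether the same control can preserve squeezing.

In a random amplifying medium (RAM), squeezing is degraded by mode mixing and by spontaneous emission [3]. Li and Yao showed that WFS counteracts the mixing in a passive medium [4]. Li, Sun and Yao extended this to a RAM [5]. They focused the input on one output channel, calculated the average noise there, and found when it falls below the shot-noise level (SNL). To our knowledge this is the best available result for a RAM. It leaves open whether the small noise reduction and the low gain threshold are properties of the medium or only of the focusing scheme.

Answering this requires the lowest eigenvalue of a combination of the transmission and reflection matrices. Without gain the two matrices commute, but with gain they do not. The reflection eigenvalues alone obey a closed equation [6], and the minimum-reflection channel of a RAM has been studied numerically [7]. For absorbing waveguides, Brouwer derived the hierarchy of mixed moments and solved it at low orders and for strong absorption [8]. Lai and Zaitsev treated weak gain perturbatively [9]. Gaspard and Goetschy obtained transmission eigenvalues and eigenchannel profiles, including loss, from a matrix transport equation analogous to a spherical pendulum [10]. Our thick-medium equations are of that type. These works do not give the eigenvalue needed here.

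In this work we calculate it, prove that no isolated mode does better, and deduce the exact condition for sub-shot-noise transmission. The proof adapts the method of characteristics for matrix Brownian motions [11]. It also uses Lehner's idea that any positive solution of a self-consistency equation bounds the spectrum [12].

Section 2 sets up the model, and Sec. 3 gives the minimum variance. Section 4 compares it with focusing and states the threshold. Section 5 concludes, and the appendices contain the derivations.

## 2 Theoretical model

### 2.1 Propagation through the amplifying waveguide

As in Ref. [5], light enters from the left, vacuum enters from the right, and the medium is fully inverted. The $N$ modes leaving on the right are

$$\hat a^{\rm out}=t\,\hat a^{\rm in}+r\,\hat a^{\rm vac}+w\,\hat c^{\dagger},\tag{1}$$

where $\hat c$ are the spontaneous-emission modes. Put $T=tt^\dagger$, $R=rr^\dagger$ and $V=ww^\dagger$. The commutation relations give $V=T+R-1\ge0$. The quadrature is $\hat x=\hat a+\hat a^\dagger$, so the SNL is 1.

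We use the standard model of independent, isotropically scattering thin slices [6,8], in its continuum transfer-matrix form [13]:

$$dX=dZ\,Y+\tfrac12(1-a)X\,ds,\qquad dY=dZ^\dagger X+\tfrac12(1+a)Y\,ds .\tag{2}$$

These are Itô equations for $N\times N$ matrices on $0\le s\le S$, with $X_0=1$ and $Y_0=0$. At $s=S$ we have $t^\dagger=X^{-1}$ and $r^\dagger=YX^{-1}$. The entries of $Z$ are independent complex Brownian motions of variance $s/N$. For a reciprocal medium $Z$ is instead symmetric, with covariance $(\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk})s/(N+1)$. All results hold in both cases.

The gain $a$ and the length $S$ are fixed by

$$\kappa=L/L_a,\qquad \alpha=l/L_a,\qquad a=1-\cos\alpha,\qquad S=(\kappa-\alpha)/\sin\alpha .\tag{3}$$

We stay below the laser threshold, $0<\alpha<\kappa<\pi$. At $N=\infty$ the mean transmission and reflection are (Appendix A)

$$\overline T=\frac{\sin\alpha}{\sin\kappa},\qquad \overline R=\frac{\sin(\kappa-\alpha)}{\sin\kappa},\qquad \overline V=\overline T+\overline R-1 .\tag{4}$$

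These are exactly the averages [14] used in Ref. [5].

### 2.2 Shaping the input and the local oscillator

Let every input quadrature have variance at least $\sigma$, where $0\le\sigma<1$. In the notation of Ref. [5], $\sigma=e^{-2r}$ with $r$ the squeezing parameter. The case $\sigma=0$ places no restriction on the input state.

A local oscillator with unit profile $u$ measures the mode $u^\dagger\hat a^{\rm out}$. By Eq. (1), this mode receives the single input mode $t^\dagger u$ and independent vacuum terms. Its variance is therefore at least $u^\dagger Mu$, where

$$M=\sigma T+R+V=(1+\sigma)T+2R-1 .\tag{5}$$

Equality holds for one squeezed beam in the mode $t^\dagger u$. It also holds for the $N$ equally squeezed inputs of Ref. [5], with their phases aligned to $t^\dagger u$. The lowest noise over all inputs and all detected modes is thus the smallest eigenvalue $v_N$ of $M$. Since $M=\sigma+(1-\sigma)R+(1+\sigma)V$, we have $v_N\ge\sigma$.

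Focusing corresponds to taking a fixed channel for $u$. It yields the mean eigenvalue of $M$, which is the main formula of Ref. [5]:

$$v_{\rm foc}=1+2\overline V-(1-\sigma)\overline T .\tag{6}$$

## 3 Minimum variance of the transmitted quadrature

Throughout, $b_\sigma=2/(1+\sigma)$ and $\lambda=\ln b_\sigma\in(0,\ln2]$.

### 3.1 Arbitrary thickness

Consider four real functions of $s$, with $y=h+b$, obeying

$$\begin{aligned}h'&=-y+y^2p+ah,& g'&=g+p-2ygp-ag,\\ b'&=-y+y^2g-ab,& p'&=g+p-2ygp+ap.\end{aligned}\tag{7}$$

Call a solution on $[0,S]$ *admissible* if $p(0)=0$, $g(0)=1/[1+h(0)]>0$, and $y,b>0$ throughout. Such solutions are labelled by the two numbers $h(0)$ and $b(0)$.

**Result 1.** *As $N\to\infty$, $\min(v_N,1)$ converges in probability to*

$$v=\sup\Big\{1-\frac{2y(S)}{b(S)}:\ \text{admissible solutions with } b(S)\ge b_\sigma\Big\}.\tag{8}$$

*If $v<v'<1$, then with probability tending to one a positive fraction of the $N$ eigenmodes of $M$ have noise below $v'$.*

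Each admissible solution in Eq. (8) gives a lower bound on the noise of every scheme, and the best of these bounds is attained. The proof is in Appendix A.

### 3.2 Thick media

Now let $L/l\to\infty$ at fixed $\kappa$. Equation (7) reduces to

$$\frac{dW}{dx}=j-2W(W-1)\phi,\qquad \frac{d\phi}{dx}=(2W-1)\phi^2-1,\qquad W(0)=0,\tag{9}$$

with two free parameters, $j>0$ and $\omega=\phi(0)$.

**Result 2.** *In the thick limit $v$ tends to*

$$v_\infty=\sup\Big\{1-\frac{2}{W(\kappa)}:\ \text{solutions of (9) on }[0,\kappa]\text{ with }\int_0^\kappa\phi\,dx\ge\lambda\Big\}.\tag{10}$$

The proof is in Appendix B. Equation (9) conserves $E=W+j\phi-W(W-1)\phi^2=j\omega$. It follows that

$$\Big(\frac{dW}{dx}\Big)^2=f(W)\equiv j^2+4W(W-1)(W-E),\qquad \phi=\frac{j-dW/dx}{2W(W-1)}=\frac{2(E-W)}{j+dW/dx}.\tag{11}$$

Thus $W$ is an elliptic function, and the constraint in Eq. (10) is an elliptic integral.

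## 4 Comparison and discussion

### 4.1 Size of the noise reduction

For a thick medium Eq. (6) becomes

$$v_{\rm foc}=1-\frac{l}{L_a}\,\frac{2\cos\kappa-1-\sigma}{\sin\kappa}+O(l^2/L_a^2),\tag{12}$$

which tends to the SNL. The optimum behaves differently, as the following closed-form bound shows.

**Result 3.** *Let $k\in(0,1)$ be the unique solution of*

$$S=\int_0^1\frac{dW}{\sqrt{U\,[U+4W(1-W)]}},\qquad U=2a(k^{-2}-W).\tag{13}$$

*Then*

$$v\le\frac{1+\sigma}{\sqrt{1-k^2}}-1 .\tag{14}$$

*In the thick limit Eq. (13) becomes $kK(k)=\kappa$, where $K$ is the complete elliptic integral of the first kind with modulus $k$.*

The bound comes from modes with vanishing reflection, whose mean gain is $(1-k^2)^{-1/2}$ (Appendix C).

The first four terms of the series for $K$ give $\frac35K(\frac35)>\pi/3$. Hence

$$v_\infty<\frac{1+5\sigma}{4}\qquad\text{for }L/L_a\le\pi/3 .$$

At $L/L_a=\pi/3$, focusing through a thick medium delivers no squeezing. The optimal scheme delivers more than 4.2 dB from a 10 dB input, and more than 6 dB from an ideal one.

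### 4.2 Condition for noise below the SNL

By Eq. (12), focusing through a thick medium beats the SNL for $\kappa<\kappa_{\rm foc}=\arccos[(1+\sigma)/2]$. This is the thick limit of the condition in Ref. [5], and it is at most $\pi/3$.

Let $\mathcal O$ be the set of pairs $(j,E)$ with $j>0$ and $f>0$ on $[0,\infty)$. On this set define

$$\Lambda=\int_0^\infty\frac{dW}{\sqrt f},\qquad \beta=\int_0^\infty\frac{2(E-W)\,dW}{\sqrt f\,(j+\sqrt f)} .\tag{15}$$

**Result 4.** *Let*

$$\kappa_c(\sigma)=\inf\{\Lambda(j,E):\ (j,E)\in\mathcal O,\ \beta(j,E)\ge\lambda\}.\tag{16}$$

*Then $v_\infty<1$ for $\kappa<\kappa_c$, and $v_\infty=1$ for $\kappa_c<\kappa<\pi$. Moreover,*

$$\sqrt{8\ln\frac{2}{1+\sigma}}\ \le\ \kappa_c(\sigma)\ <\ 2.9 .\tag{17}$$

The proof is in Appendix D.

Since $\cos x<e^{-x^2/2}$ on $(0,\pi/2)$, we have $\kappa_{\rm foc}<\sqrt{2\lambda}$. Therefore $\kappa_c>2\kappa_{\rm foc}$ for every $\sigma$. The gain rate is proportional to $\kappa^2$, so the tolerable gain rate increases more than fourfold. For $\sigma=0$ we have $\kappa_c>2.35$, and the factor exceeds five.

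The upper bound shows that squeezing is lost strictly before lasing. For $\kappa_c(0)<\kappa<\pi$, no input state and no detected mode give a finite noise reduction in the thick limit.

### 4.3 Range of validity

The results concern one frequency and assume control of all transverse modes. The limit $N\to\infty$ is taken first, so the medium is shorter than the localization length. Equation (16) is exact, but we have only bracketed its numerical value.

## 5 Conclusion

We have found the lowest quadrature noise that can be transmitted through a many-channel RAM. Compared with the focusing scheme of Ref. [5], reaching it requires only that the local oscillator be shaped too, with the input phases matched to it. In a thick medium this raises the noise reduction from order $l/L$ to order one and more than doubles the critical $L/L_a$. The resulting threshold, Eq. (16), cannot be improved by any other input state or detected mode.

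## Appendix A: Derivation of Result 1

### A.1 Itô equations

Write ${\rm tr}=N^{-1}{\rm Tr}$, also for $2N\times2N$ matrices. For a constant $c$ define

$$Q=c+hX^\dagger X+bY^\dagger Y=X^\dagger(cT+h+bR)X,\qquad G=Q^{-1}.$$

Put

$$\Psi=\begin{pmatrix}X\\Y\end{pmatrix},\quad d\Xi=\begin{pmatrix}0&dZ\\dZ^\dagger&0\end{pmatrix},\quad D=\tfrac12{\rm diag}(1-a,1+a),\quad \Gamma=\Psi G\Psi^\dagger .$$

Let $\Gamma_{ik}$ be the $N\times N$ blocks of $\Gamma$. Set $\hat g={\rm tr}\,\Gamma_{11}$, $\hat p={\rm tr}\,\Gamma_{22}$, $\Sigma={\rm diag}(p,g)$ and $\hat\Sigma={\rm diag}(\hat p,\hat g)$.

For independent entries, the Itô rule is $d\Xi\,P\,d\Xi={\rm diag}({\rm tr}P_{22},{\rm tr}P_{11})\,ds$. The equations for $h$ and $b$ in (7) give $dQ=y\Psi^\dagger d\Xi\,\Psi+y^2\Psi^\dagger\Sigma\Psi\,ds$. Hence

$$dG=-yG\Psi^\dagger d\Xi\,\Psi G-y^2G\Psi^\dagger(\Sigma-\hat\Sigma)\Psi G\,ds,\tag{A1}$$

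$$\begin{aligned}d\Gamma={}&d\Xi\,\Gamma+\Gamma d\Xi-y\Gamma d\Xi\,\Gamma\\&+\big[D\Gamma+\Gamma D+\hat\Sigma-y(\hat\Sigma\Gamma+\Gamma\hat\Sigma)-y^2\Gamma(\Sigma-\hat\Sigma)\Gamma\big]ds .\end{aligned}\tag{A2}$$

Let $\delta_1=g-\hat g$ and $\delta_2=p-\hat p$. Subtracting the block traces of (A2) from the equations for $g$ and $p$ gives

$$\begin{aligned}d\delta_1&=\big[(1-a-2yp+y^2{\rm tr}\,\Gamma_{12}\Gamma_{21})\delta_1+{\rm tr}(1-y\Gamma_{11})^2\,\delta_2\big]ds+dm_1,\\ d\delta_2&=\big[(1+a-2yg+y^2{\rm tr}\,\Gamma_{12}\Gamma_{21})\delta_2+{\rm tr}(1-y\Gamma_{22})^2\,\delta_1\big]ds+dm_2,\end{aligned}\tag{A3}$$

where $m_1,m_2$ are local martingales. The argument below rests on the fact that the off-diagonal coefficients in (A3) are nonnegative.

### A.2 Solutions bound the spectrum

**Lemma 1.** *Take a solution of (7) on $[0,S]$ with $y>0$, $c+h(0)>0$, $g(0)>1/[c+h(0)]$ and $p(0)>0$. Then $Q_S>0$ with probability $1-O(1/N)$.*

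*Proof.* Constants $C$ are independent of $N$. Let $\gamma_n={\rm tr}\,\Gamma^n$. Initially $Q>0$ and $\delta_1,\delta_2>0$. Stop the process when $\delta_1\delta_2=0$ or $\gamma_8=N$. The matrix $\Psi$ has full rank, because it solves a linear equation. So $Q$ cannot become singular while $\Gamma$ is bounded. Before stopping we have $\Gamma\ge0$, $0\le\hat\Sigma\le\Sigma$ and $\|\Gamma\|\le N^{1/4}$.

Each $dm_i$ has the form ${\rm tr}(P\,d\Xi)$ with $\|P\|\le CN^{1/2}$. Its quadratic variation is therefore at most $C\,ds/N$. By Doob's inequality, $m_i$ and $\int e^{Cs}dm_i$ stay below any fixed positive level with probability $1-O(1/N)$. Call this event $\mathcal G$.

Equation (A3) gives $d\delta_i\ge-C\delta_i\,ds+dm_i$. On $\mathcal G$, with a small enough level, both $\delta_i$ therefore stay above a constant $\delta_*>0$. Adding the two equations then gives

$$d(\delta_1+\delta_2)\ge(\delta_*y^2\gamma_2-C)\,ds+dm_1+dm_2 .$$

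Since $\delta_1+\delta_2\le g+p$, we obtain $\int\gamma_2\,ds\le C$ on $\mathcal G$.

Next apply Itô's formula to $\gamma_8$. The drift of (A2) contributes at most $C(\gamma_7+\gamma_8)$, because its last term contributes negatively. The second-order terms are multiples of ${\rm tr}(\Gamma^m d\Xi\,\Gamma^n d\Xi)$, each of which lies between 0 and $\gamma_m\gamma_n\,ds$. There are three kinds:

- If $m+n=8$, log-convexity of the moments gives $\gamma_m\gamma_n\le2\gamma_8$.
- If $m+n=9$, the coefficient is proportional to $-y$ and the term can be dropped.
- If $m+n=10$, then $m,n\ge2$, so $\gamma_m\gamma_n\le\gamma_2\gamma_8$.

The drift of $\gamma_8$ is thus at most $C(1+\gamma_2)(1+\gamma_8)$. Consequently $(1+\gamma_8)\exp[-C\int(1+\gamma_2)ds]$ is a nonnegative supermartingale with bounded initial value. On $\mathcal G$, reaching $\gamma_8=N$ would make it at least $N/C$, which has probability $O(1/N)$. So the process reaches $S$ without stopping, with probability $1-O(1/N)$.

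For symmetric $Z$ the Itô rule acquires transposed blocks divided by $N+1$. These add $O[(1+\|\Gamma\|^3)/N]=o(1)$ to the drifts in (A3). By Hölder's inequality they add $O[(1+\|\Gamma\|^2)(1+\gamma_8)/N]$ to the drift of $\gamma_8$. The argument is unchanged. ∎

### A.3 The model at $N=\infty$

Replace $Z$ by a free circular Brownian motion, and tr by the faithful trace $\tau$. We use the following facts of free stochastic calculus [15]. Equation (2) has a bounded, norm-continuous solution, and the Itô rule above holds. Stochastic integrals are martingales with zero trace.

The eigenvalue distribution of $Q_S$ converges in probability to its free counterpart. For an $n$-step Euler approximation of (2), which is a polynomial in independent Gaussian matrices, this is Voiculescu's asymptotic freeness [16]. The Itô isometry and Gronwall's inequality bound the Euler error by $O(n^{-1/2})$ in the norm $(\mathbb E\,{\rm tr}P^\dagger P)^{1/2}$, uniformly in $N\le\infty$. The error in $Q_S$ is then small in normalized trace norm, which controls the eigenvalue distribution. In particular:

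**(F)** If the free $Q_S$ is not nonnegative, then with probability tending to one a positive fraction of the eigenvalues of $Q_S$ are negative.

Every solution of (7) conserves $J=1-hg-bp$, and

$$b'=-yJ-b\,[y(p-g)+a].\tag{A4}$$

Let $\overline T(s)$ and $\overline R(s)$ solve

$$\overline R'=(1-\overline R)^2+2a\overline R,\qquad \overline T'=(a-1+\overline R)\overline T,\qquad \overline R(0)=0,\quad\overline T(0)=1 .\tag{A5}$$

The solution is Eq. (4) with $\kappa$ replaced by $\alpha+s\sin\alpha$, and it is finite on $[0,S]$. Then $(h,b,g,p)=(\overline T,0,1/\overline T,\overline R/\overline T)$ solves (7) with $J=0$.

Make $b(0)$ slightly negative. By (A4), $b$ stays negative. A much smaller further change makes $c<0$ and satisfies the strict inequalities of Lemma 1. That lemma and (F) give $hX^\dagger X\ge|c|+|b|Y^\dagger Y$ at $s=S$, and the same argument applies at every shorter length.

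Hence $X$ is invertible at $N=\infty$, and also at finite $N$ with probability tending to one. The free Itô rule now shows that $\tau(T)$ and $\tau(R)$ obey (A5), in agreement with Eq. (8) of Ref. [8]. This proves Eq. (4).

**Lemma 2.** *Let $N=\infty$ and $c\ge0$. Suppose that $Q_S$ is positive and invertible for given values $h,b$ with $y,b>0$. Then these are the end values of a solution of (7) on $[0,S]$ with $y,b>0$, $g=\hat g$ and $p=\hat p$. Along it $\tau(G)$ is constant and equals $g(0)=1/[c+h(0)]$.*

*Proof.* Where $Q_s$ is positive and invertible, $\hat g$ and $\hat p$ are continuous in $s$ and locally Lipschitz in $(h,b)$. Solve the equations for $h$ and $b$ backward from $S$, with $g=\hat g$ and $p=\hat p$. By (A2), $g$ and $p$ then obey their equations in (7). By (A1), $G$ is a martingale. So $\tau(G)$ is constant and $\|G_s\|\le\|G_S\|$.

We have $J=c\,\tau(G)\ge0$ and $-y'=2ab+y(2-a-yg-yp)$. Together with (A4), this keeps $y$ and $b$ positive in backward time. They also stay bounded, because $-b'\le y+ab$ and $-y'\le2y+2ab$. The solution therefore remains in a compact part of the domain and extends to $s=0$. ∎

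### A.4 Completion of the proof

We have $M=1+(2/b_\sigma)[T+b_\sigma(R-1)]$ with $T,R\ge0$. For $y,b>0$ it follows that

$$T+b(R-1)+y\ge0\quad\Longrightarrow\quad M\ge1-2y/b-2\max(b_\sigma-b,0).\tag{A6}$$

Let $v_*$ be the bottom of the spectrum of $M$ at $N=\infty$. Take an admissible solution and raise $g(0)$ and $p(0)$ slightly. Lemma 1 with $c=1$ shows that, with probability tending to one, $v_N$ obeys the bound (A6) at the end values, up to an arbitrarily small error. By (F), $v_*$ obeys it too. Thus $v_*\ge v$, and $v_N\ge v-o(1)$.

Conversely, let $v'<\min(v_*,1)$. Take $c=1$, $b=b_\sigma$ and $y=(1-v')/(1+\sigma)$. Then $Q_S=X^\dagger(M-v')X/(1+\sigma)$ is positive and invertible. Lemma 2 supplies an admissible solution with $1-2y(S)/b(S)=v'$. Hence $v=\min(v_*,1)$.

Finally, for $v'>v_*$, (F) shows that a positive fraction of the eigenvalues of $M$ lie below $v'$. ∎

## Appendix B: Derivation of Result 2

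### B.1 Change of variables

For a solution of (7) with $p(0)=0$ and $b>0$, put

$$A=1-yg,\quad B=1-yp,\quad \varepsilon=AB,\quad W=bp,\quad \varphi=-yA/b .$$

Then $bg=J+W-A$ and $hp=1-W-B$. Differentiation gives

$$A'=A(B-A)+2abg,\qquad B'=B(A-B)-2ahp,\qquad W'=bgB-hpA .$$

Hence $\varepsilon=\varepsilon_0+2aW$, with $\varepsilon_0=\varepsilon(0)$. Using $(bg)(hp)=(hg)(bp)$, we find

$$J+\varepsilon=(J+W)B+(1-W)A,\qquad W'=(J+W)B-(1-W)A,\tag{B1}$$

$$W'^2=(J+\varepsilon)^2-4\varepsilon(J+W)(1-W).\tag{B2}$$

We also have $A=\varepsilon-\varphi W$, $b'/b=\varphi-a$ and $y/b=(1-B)/W$. The pair $(W,\varphi)$ obeys the closed system

$$\begin{aligned}W'&=J-\varepsilon+2\varepsilon W-2W(W-1)\varphi,\\ \varphi'&=(2W-1)\varphi^2-2a+2\varphi(a-\varepsilon-2aW)+4a\varepsilon .\end{aligned}\tag{B3}$$

For admissible solutions, $J=1/[1+h(0)]$ and $\varepsilon_0=J[1-b(0)]$.

Set $\vartheta=\sqrt{2a}$, $x=\vartheta s$, $J=\vartheta j$, $\varepsilon_0=-\vartheta^2E$ and $\varphi=\vartheta\phi$. In the thick limit $\vartheta\to0$ and $\vartheta S\to\kappa$. The system (B3) is then an $O(\vartheta)$ regular perturbation of (9). If $j$ has a positive limit and $E$ has a finite one, then $b(0)\to1$ and $\phi(0)\to E/j$.

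### B.2 Lower bound

Take a solution of (9) allowed in Eq. (10), and start (7) with the corresponding $J$ and $\varepsilon_0$. As long as this solution exists, $W$ and $\phi$ stay close to their limits. Also $W\ge0$, because $W'>0$ at $W=0$.

The relations $A=\varepsilon-\varphi W$ and (B1) then bound $A$ and $B$. Equation (7) can be written as

$$h'=-yB+ah,\quad b'=-yA-ab,\quad g'=gB+pA-ag,\quad p'=gB+pA+ap,$$

which is linear with bounded coefficients. The solution therefore reaches $S$.

It is admissible. Indeed $b>0$ by $b'/b=\varphi-a$, and $y=0$ would force $\varepsilon=1$, whereas $\varepsilon=O(\vartheta^2)$. At the end, $\ln b\to\int_0^\kappa\phi\,dx\ge\lambda$ and $y/b\to1/W(\kappa)$. The bound (A6) on $v_*$ gives $\liminf v\ge1-2/W(\kappa)$.

### B.3 Upper bound

Let $-1<v'<\limsup v$. Along a subsequence, $H=(M-v')/(1+\sigma)$ is bounded below by a positive constant. Take the solution of Lemma 2 with $c=1$, $b(S)=b_\sigma$ and $y(S)=(1-v')/(1+\sigma)$. At $s=S$,

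$$J=\tau(TH^{-1}),\qquad p-g=\tau[(V-T)H^{-1}].$$

Both are $O(\vartheta)$ by Eq. (4). So are $A=J+b(p-g)$ and $B=J+h(g-p)$. Therefore $W(S)\to2/(1-v')>1$, and $j$ and $E$ are bounded. Pass to a subsequence on which they converge.

The function $W$ is uniformly bounded, since it can only increase once it passes the largest zero of (B2). Its limit is nonnegative and solves $d^2W/dx^2=f'(W)/2$, with $W(0)=0$ and initial slope $j$. We must have $j>0$, since otherwise $f(1)=0$ and $W$ could not cross 1.

The limit rises, may then fall, and ends above 1. So it never has slope $-j$ at $W=0$ or $W=1$. By Eq. (11), $\phi$ stays finite on $[0,\kappa]$. Continuous dependence in (B3) gives $\int_0^\kappa\phi\,dx=\lambda$. Hence $v'=1-2/W(\kappa)\le v_\infty$. ∎

## Appendix C: Derivation of Result 3

Apply Lemma 2 with $c=0$, $b(S)=1$ and $h(S)=\eta>0$. Then $J=0$, $A=b(p-g)$ and $B=h(g-p)$. Equation (7) now conserves $hb=\eta$. Therefore $0\le W=1-hg<1$, and

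$$\varepsilon=-\eta(g-p)^2,\qquad W(1-W)=\eta gp,\qquad W'^2=|\varepsilon|\,\big[|\varepsilon|+4W(1-W)\big].\tag{C1}$$

Let $\eta\to0$. Since $|W'|\ge|\varepsilon_0|-2a$ and $W$ stays in $[0,1]$, $\varepsilon_0$ is bounded. By (C1), $\eta g^2$ is bounded as well. Hence $1-W(S)=\eta g(S)\to0$.

Along a subsequence $|\varepsilon_0|\to2a/k^2$, where $k\le1$ because $\varepsilon(S)\le0$. If $k=1$, then $W=1$ is a double zero of the cubic in (C1) and cannot be reached in finite length. So $k<1$, the limiting $W$ increases from 0 to 1, and Eq. (13) holds. The integral in (13) increases from 0 to $\infty$ with $k$, so $k$ is unique.

For small $\eta$, $\varepsilon$ never vanishes, so $g>p$ throughout. At $s=S$, (C1) gives $p/g\to0$ and

$$\frac{\tau(G)}{g(S)}=\frac{g(0)}{g(S)}\to\lim\sqrt{\frac{\varepsilon_0}{\varepsilon(S)}}=\frac1{\sqrt{1-k^2}} .$$

Finally, $M\ge v$ implies

$$0\le\tau[GX^\dagger(M-v)X]=(1+\sigma)\tau(G)+2p-(1+v)g .$$

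Dividing by $g$ proves Eq. (14). Multiplying Eq. (13) by $\sqrt{2a}$ and letting $a\to0$ gives $\kappa=kK(k)$. ∎

## Appendix D: Derivation of Result 4

Primes on $W$ and $\phi$ now denote $d/dx$. For $(j,E)\in\mathcal O$, the solution of (9) rises to $W=\infty$ at $x=\Lambda$, and $\beta=\int_0^\Lambda\phi\,dx$.

### D.1 The threshold

Let $\kappa>\kappa_c$, and choose $(j,E)\in\mathcal O$ with $\Lambda<\kappa$ and $\beta\ge\lambda$. Increase $E$ at fixed $j$. Then $\beta$ increases, because $\partial_E\beta=j\int_0^\infty f^{-3/2}dW$. Eventually $f$ approaches a double zero and $\Lambda\to\infty$.

We can therefore choose $\Lambda$ slightly above $\kappa$, which makes $W(\kappa)$ arbitrarily large. Since $\phi<0$ for $W>E$, we have $\int_0^\kappa\phi\,dx\ge\beta\ge\lambda$. Thus $v_\infty=1$.

Conversely, suppose $v_\infty=1$. Take solutions with $W(\kappa)\to\infty$ and $\int_0^\kappa\phi\,dx\ge\lambda$. We first show that their parameters are bounded.

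We have $\omega>0$, since $\phi$ cannot cross zero upward. Where $\phi\ge4\omega$, Eq. (11) gives $W'\le-j/2$, and hence $\phi\le3|W'|/[2W(W-1)]$. This can happen only while $W$ falls toward $W(\kappa)$. Therefore

$$\lambda\le4\omega\kappa+\tfrac32\ln\frac{W(\kappa)}{W(\kappa)-1},$$

so $\omega$ is bounded away from zero.

Suppose that $E\to\infty$. Then $j=O(E)$, and $f\ge0$ confines $W$ to $W=O(\sqrt E)$. For $W\ge1$ we get

$$W''=6W^2-4(1+E)W+2E\le-EW .$$

The length spent above $W=1$ is thus at most $\pi/\sqrt E$. The length needed to reach 1 is at most $\pi/(2\sqrt{E-1})$. This contradicts the fixed value of $\kappa$.

So $j$ and $E$ are bounded, and converge along a subsequence. For large $W(\kappa)$ the solutions have passed all zeros of $f$ and are increasing. By Fatou's lemma the limiting $f\ge0$ obeys $\int_0^\infty f^{-1/2}dW\le\kappa$. It therefore has no positive zero, and $j^2=f(1)>0$. The limit lies in $\mathcal O$, and $\beta\ge\lambda$ by dominated convergence. Hence $\kappa\ge\kappa_c$.

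### D.2 Lower bound on $\kappa_c$

Take $(j,E)\in\mathcal O$ with $\beta\ge\lambda$, so that $\omega>0$. Eliminating $W$ from (9) gives

$$\phi'^2=\Pi(\phi)\equiv(1+\phi^2)^2-4j\phi^2(\omega-\phi).\tag{D1}$$

Define $\rho\in(0,1)$ and $z=\rho^2$ by $\omega=\rho(3-z)/[2(1-z)]$. At $j=j_c\equiv(1-z^2)/(2\rho^3)$, the quartic factorizes as

$$\Pi_c=(\phi-\rho)^2\mu(\phi),\qquad \mu=\phi^2+2\phi/\rho^3+1/z .$$

The function $\phi$ passes through $\rho$ on its way from $\omega$ to 0. This requires $j<j_c$, so $\Pi\ge\Pi_c$ and $\Pi>0$ on $[0,\omega]$.

An antiderivative of $\mu^{-1/2}$ is $F=\ln(1+\rho^3\phi+\rho^3\sqrt\mu)$. Let $-\nu$ be the zero of $\mu$ nearest the origin. Then

$$F(-\nu)=\tfrac12\ln(1-z^2),\qquad F(0)=\ln(1+z),\qquad F(\omega)=\ln\frac{1+z}{1-z},$$

$$F(2\rho)=\ln\Theta,\qquad \Theta=1+2z^2+z\sqrt{4z^2+5}.$$

We estimate $\rho\Lambda-\beta=\int_0^\Lambda(\rho-\phi)\,dx$ in two parts.

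*The part with $\phi<0$.* With $W=E+\xi$, this part equals

$$\int_0^\infty\Big[\rho+\frac{2\xi}{j+\sqrt f}\Big]\frac{d\xi}{\sqrt f},\qquad f=j^2+4\xi(\xi+E)(\xi+E-1).$$

Replacing $(j,E)$ by $(j_c,j_c\omega)$ increases $f$, because $j_c\omega\ge1$. It therefore lowers the integral. For those parameters $\phi$ runs from 0 to $-\nu$ and back. This part is thus at least $2[F(0)-F(-\nu)]=F(\omega)$.

*The part with $\phi>0$.* This part equals $\int_0^\omega(\rho-\phi)\Pi^{-1/2}d\phi$. For $\xi>0$,

$$\Pi(\rho+\xi)-\Pi(\rho-\xi)=8\xi(j_c-j)\rho(2\omega-3\rho)+8(j+\rho)\xi^3>0 .$$

Pairs of points $\rho\pm\xi$ therefore contribute positively. If $z\le1/3$, then $\omega\le2\rho$ and the whole part is nonnegative. If $z>1/3$, the unpaired interval $(2\rho,\omega)$ contributes at least $F(2\rho)-F(\omega)$.

Adding the two parts gives

$$\rho\Lambda-\beta\ge\begin{cases}\ln\dfrac{1+z}{1-z},&z\le1/3,\\[2mm] \ln\Theta,&z\ge1/3.\end{cases}$$

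We claim that the right side is at least $\rho\sqrt{8\lambda}-\lambda$, a quantity that never exceeds $2z$.

- For $z\le1/3$, the logarithm is at least $2z$.
- For $1/3\le z\le1/2$, note that $d\ln\Theta/dz=(4+1/\Theta)/\sqrt{4z^2+5}$ is decreasing. So $\ln\Theta$ is concave. Its end values are $\ln2>2/3$ and $\ln[(3+\sqrt6)/2]>1$, so it exceeds $2z$.
- For $z\ge1/2$, the bound $\Theta\le6$ gives $d\ln\Theta/d\rho\ge25/(3\sqrt{12})>\sqrt{8\ln2}$. The claimed inequality therefore persists.

Since $\beta\ge\lambda$, we conclude that $\Lambda\ge\sqrt{8\lambda}$.

### D.3 Upper bound on $\kappa_c$

Choose $z=1/3$, so that $\omega=2/\sqrt3$. Take $j=\theta j_c=4\theta/\sqrt3$ with $7/8\le\theta<1$. With $\phi=q/\sqrt3$ we have $9\Pi=\Delta$, where

$$\Delta(q)=\theta(q-1)^2(q^2+18q+9)+(1-\theta)(q^2+3)^2 .$$

Here $E=8\theta/3>1$. Since $\Delta>0$ on $[0,2]$, $\phi$ reaches zero and $W$ reaches $E$. Hence $(j,E)\in\mathcal O$. Let $-q_0$ be the negative zero of $\Delta$ nearest the origin. Then

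$$\Lambda=\sqrt3\Big(\int_0^2+2\int_{-q_0}^0\Big)\frac{dq}{\sqrt\Delta},\qquad \beta=\Big(\int_0^2+2\int_{-q_0}^0\Big)\frac{q\,dq}{\sqrt\Delta}.$$

On the negative side,

$$\Delta(-q)=9-q^2(32\theta-6+16\theta q-q^2).$$

The bracket increases on $[0,1]$, and $\Delta(-5/9)<0$. Thus $q_0<5/9$ and $\Delta\ge9(1-q^2/q_0^2)$ on $[-q_0,0]$. It follows that

$$2\int_{-q_0}^0\frac{dq}{\sqrt\Delta}\le\frac{\pi q_0}3<0.582,\qquad 2\int_{-q_0}^0\frac{|q|\,dq}{\sqrt\Delta}\le\frac{2q_0^2}3<0.206 .$$

On the positive side, $(q-1)^2(9+18q)\le\Delta\le49$. Hence

$$\int_0^2\frac{(1-q)\,dq}{\sqrt\Delta}\le\frac{\sqrt3-1}3-\frac1{14}<0.173 .$$

The integral $I(\theta)=\int_0^2\Delta^{-1/2}dq$ increases continuously to $\infty$ as $\theta\to1$. At $\theta=7/8$ we have $\Delta\ge\frac98[7(q-1)^2+1]$ on $[0,1]$, and $\Delta\ge\frac{49}2(q-1)^2+2$ on $[1,2]$. Therefore

$$I(7/8)\le\sqrt{\tfrac8{63}}\,{\rm arsinh}\sqrt7+\tfrac{\sqrt2}7\,{\rm arsinh}\tfrac72<1.01 .$$

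We may thus choose $\theta$ with $I=1.08$. Then $\beta>1.08-0.173-0.206>\ln2\ge\lambda$, and $\Lambda<\sqrt3\,(1.08+0.582)<2.9$. ∎
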